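\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\title{Even induced subgraphs of three graphs at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\bG{\mathbf{G}}
\newcommand\bH{\mathbf{H}}
\newcommand\cC{\mathcal{C}}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Gallai, every graph has an induced subgraph on at least half of its vertices with all degrees even. It is not known whether a linear bound holds for any larger modulus. We show that the corresponding statement for edge weights in a finite abelian group is false, already for $\Z_2^3$: there are three graphs on the same $n$ vertices such that every set inducing even degrees in all three has size at most $n\exp(-c(\log n)^{1/3})$. With a larger fixed number of graphs, $1/3$ can be replaced by any constant less than $1$. For every $q\ge2$, we also give a single graph in which $2\sqrt n$ linear congruences exclude every non-empty induced subgraph whose degrees are all congruent modulo~$q$. The problem for one graph and $q\ge3$ remains open.
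\end{abstract}

\section{Introduction}

Gallai proved that the vertices of any graph can be split into two sets, each of which induces a subgraph with all degrees even (see~\cite{Lov}, Exercise 5.17). In particular, every $n$-vertex graph has an even induced subgraph on at least $n/2$ vertices. The theorem follows from a few lines of linear algebra over $\F_2$, and much work has gone into finding out how far the conclusion extends beyond the reach of this proof.

The linear bound survives a change of residue. Following results of Caro~\cite{Caro} and Scott~\cite{Sco92}, Ferber and Krivelevich~\cite{FK} showed that every graph without isolated vertices has an induced subgraph of linear order with all degrees odd, and Zeng~\cite{Zeng} has since obtained the bound $n/5$.

Changing the modulus is much harder. Caro, Krasikov and Roditty~\cite{CKR} asked for a version of Gallai's partition theorem modulo $q$, and even the following weaker question has not been answered for any $q\ge3$ (see~\cite{Sco01,FHK} for this and the analogous questions for other residues).

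\begin{problem}\label{prob:cyclic}
Let $q\ge3$. Is there a constant $c>0$ such that every $n$-vertex graph has an induced subgraph on at least $cn$ vertices with all degrees divisible by~$q$?
\end{problem}

The evidence so far is positive. Linear bounds for the residue $1$ are known in bipartite graphs~\cite{Sco01,Hun,Oh}, and random graphs have the following stronger property.

\begin{theorem}[Ferber, Hardiman and Krivelevich~\cite{FHK}]
Fix $q\ge2$ and a residue $r$. With high probability, the vertices of $G_{n,1/2}$ can be split into $q+1$ sets, each inducing a subgraph with all degrees congruent to $r$ modulo~$q$.
\end{theorem}

Balister, Powierski, Scott and Tan~\cite{BPST} showed that $q+1$ cannot be reduced to $q$, by finding the limiting distribution of the number of such partitions into $q$ parts.

Zero-sum problems are usually studied over arbitrary finite abelian groups, and the standard tools for them (character sums, Ramsey's theorem, and theorems on zero-sum subsequences) do not require the group to be cyclic. One would therefore expect a solution of Problem~\ref{prob:cyclic} to give the following as well.

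\begin{problem}\label{prob:group}
Let $\Gamma$ be a finite abelian group. Is there a constant $c>0$ such that, for every weighting $w\colon E(K_n)\to\Gamma$, some set $S$ of at least $cn$ vertices satisfies $\sum_{y\in S\setminus\{x\}}w(xy)=0$ for all $x\in S$?
\end{problem}

The case $\Gamma=\Z_q$ contains Problem~\ref{prob:cyclic}, and the case $\Gamma=\Z_2$ follows from Gallai's theorem. For $\Gamma=\Z_2^m$, we are given $m$ graphs on a common vertex set, and we seek a large set that induces an even subgraph in each of them.

In this paper, we show that the answer to Problem~\ref{prob:group} is negative, and that the failure occurs in characteristic two. Call a set $S$ \emph{parity-regular} in a graph $G$ if all degrees in $G[S]$ have the same parity. For a family $\bG$ of graphs on a common vertex set $V$, let $\rho(\bG)$ be the largest value of $|S|/|V|$ over sets $S$ that are parity-regular in every member of~$\bG$. The parity may differ from one member to another, so an upper bound on $\rho(\bG)$ covers every choice of even or odd degrees. All logarithms are natural.

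\begin{theorem}\label{thm:main}
For every sufficiently large $n$, there is a family $\bG$ of three graphs on a common set of $n$ vertices with
\[
 \rho(\bG)\le\exp\big(-\tfrac1{25}(\log n)^{1/3}\big).
\]
\end{theorem}

Thus the linear bound fails for every group containing $\Z_2^3$. In particular, no argument that applies to all finite abelian groups can answer Problem~\ref{prob:cyclic} positively.

The closest earlier result that we know comes from discrepancy theory. The \emph{inversion graph} of two linear orders on a set joins the pairs on which the orders disagree. In any induced subgraph, the degree of $x$ has the same parity as the sum of the positions of $x$ in the two induced orders. Newman, Neiman and Nikolov~\cite{NNN} constructed three orders of $n$ points such that every $\pm1$ colouring has an initial segment with discrepancy $\Omega(\log n)$. Take the inversion graphs of the first order with the other two. If the points are split into $t$ sets that are even in both graphs, then colouring each set alternately gives discrepancy at most~$t$. Hence $t=\Omega(\log n)$, and Gallai's partition theorem fails for two graphs.

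This does not bear on Problem~\ref{prob:group}, since repeatedly removing sets of linear size gives only a partition into $O(\log n)$ parts. Theorem~\ref{thm:main} excludes even one set of linear size, and so it forces many more parts. Our three graphs are also inversion graphs, which gives the second statement below.

\begin{corollary}\label{cor:orders}
Let $n$ be sufficiently large, and let $T=\exp\big(\frac1{25}(\log n)^{1/3}\big)$.
\begin{enumerate}
\item[\textup{(1)}] There are three graphs on $[n]$ such that every partition of $[n]$ into sets that are even in all three has at least $T$ parts.
\item[\textup{(2)}] There are four linear orders on $[n]$ such that every set with a $2$-colouring that alternates in all four orders has size at most $n/T$.
\end{enumerate}
\end{corollary}

By allowing more graphs, we can bring the saving over the linear bound close to a power of~$n$.

\begin{theorem}\label{thm:main2}
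For every integer $j\ge0$ there is a constant $c_j>0$ such that, for every sufficiently large $n$, some family $\bG$ of $5j+1$ graphs on a common set of $n$ vertices satisfies
\[
 \rho(\bG)\le\exp\big(-c_j(\log n)^{j/(j+1)}\big).
\]
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:main2} are proved in Sections~\ref{sec:main}--\ref{sec:grid}. Both constructions rest on a single graph in which conditions on degrees conflict with a small number of linear conditions. This conflict is present for every modulus.

\begin{theorem}\label{thm:linear}
Let $q\ge2$, and let $G$ be the graph on $[N]^2$ in which $(i,j)$ and $(i',j')$ are adjacent when $(i-i')(j-j')<0$. Suppose that $S$ is non-empty and meets every row and every column in a multiple of $q$ points. Then the degrees in $G[S]$ are not all congruent modulo~$q$.
\end{theorem}

For $q=2$, the degree conditions alone can be met by half of the $N^2$ vertices, and the $2N$ linear conditions alone by all but at most $2N$ of them. Together they are met only by the empty set.

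We do not settle Problem~\ref{prob:cyclic}, nor Problem~\ref{prob:group} for $\Z_2^2$. In Section~\ref{sec:final} we prove Theorem~\ref{thm:linear} and explain where our method stops.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The vertices of our graphs will be the leaves of a rooted tree. Given a parity-regular set $S$, we follow the proportion of nodes at each level that have an odd number of leaves of $S$ below them. We want this proportion to fall by a constant factor from each level to the next. The difficulty is that a node with an even number of such leaves is invisible modulo $2$ to the levels above it, so these levels place no restriction on it. The main task is to show that such nodes can contribute very little.

We first note that it is enough to find examples for a sparse sequence of orders.

\begin{lemma}\label{lem:pad}
Let $\bG$ be a family of $m$ graphs on $n_0$ vertices, and let $n\ge n_0$. Then there is a family $\bG'$ of $m$ graphs on $n$ vertices with $\rho(\bG')\le2\rho(\bG)$.
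\end{lemma}

\begin{proof}
Take $\lceil n/n_0\rceil$ disjoint copies of $\bG$, with no edges between them, and delete vertices until $n$ remain. A set that is parity-regular in every member of the new family meets each copy in a set that is parity-regular in every member of $\bG$. Its size is therefore at most $\lceil n/n_0\rceil n_0\rho(\bG)\le2n\rho(\bG)$.
\end{proof}

The following notation will be used here and in Section~\ref{sec:proof2}. Given positive integers $b_1,\dots,b_L$, let
\[
 V_t=[b_1]\times\dots\times[b_t]\quad(0\le t\le L),\qquad V=V_L,
\]
where $V_0$ consists of the empty sequence. We identify $u\in V_t$ with the set of vertices of $V$ that begin with~$u$. For distinct $x,y\in V$, let $\ell(x,y)\in\{0,\dots,L-1\}$ be the length of their longest common prefix. For $S\subseteq V$, put
\[
 S_t=\{u\in V_t:|S\cap u|\text{ is odd}\},\qquad \alpha_t=|S_t|/|V_t|.
\]
Then $S_L=S$. Moreover, for $t<L$, we have $u\in S_t$ if and only if $u$ contains an odd number of members of~$S_{t+1}$.

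Let $s<t$ and $P\in V_s$, let $\cC$ be the set of members of $V_t$ contained in $P$, and let $F$ be a graph on~$\cC$. Say that a graph $G$ on $V$ \emph{reduces to $F$ at $P$} if the following two conditions hold.
\begin{enumerate}
\item[(a)] Each vertex outside $P$ is adjacent to all or none of the vertices of~$P$.
\item[(b)] If $u,w\in\cC$ are distinct, $x\in u$ and $y\in w$, then $xy\in E(G)$ if and only if $uw\in E(F)$.
\end{enumerate}
No condition is imposed on the edges inside a member of~$\cC$. The handshaking lemma lets us ignore them.

\begin{lemma}\label{lem:reduce}
Suppose that $G$ reduces to $F$ at $P$. If $S$ is parity-regular in $G$, then $S_t\cap\cC$ is parity-regular in~$F$.
\end{lemma}

\begin{proof}
Let all degrees in $G[S]$ be congruent to $c$ modulo $2$. By (a), all vertices of $P$ have the same number $\delta$ of neighbours in $S\setminus P$. For $u\in S_t\cap\cC$, condition (b) gives
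\[
 \sum_{x\in S\cap u}d_{G[S]}(x)=2e(G[S\cap u])+|S\cap u|\Big(\delta+\sum_{w\in N_F(u)}|S\cap w|\Big).
\]
Since $|S\cap u|$ is odd, it follows that $c\equiv\delta+|N_F(u)\cap S_t|\pmod2$. Neither $c$ nor $\delta$ depends on~$u$.
\end{proof}

We will use two graphs on the grid $\N^2$, where the point $(i,j)$ lies in row $i$ and column~$j$. In the graph $Q$, two distinct points are adjacent when they lie in the same row. In the graph $D$, the points $(i,j)$ and $(i',j')$ are adjacent when $(i-i')(j-j')<0$.

For a finite set $Z\subseteq\N^2$, let $z_i$ be the number of its points in row $i$, and call the row \emph{occupied} if $z_i>0$. A point of $Z$ in row $i$ has degree $z_i-1$ in $Q[Z]$, and degree $|Z|-z_i$ in the complement. This proves the following.

\begin{lemma}\label{lem:rows}
If $Z$ is parity-regular in $Q$ or in the complement of $Q$, then the sizes $z_i$ of the occupied rows are either all even or all odd.
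\end{lemma}

The graph $D$ deals with each of these alternatives. In the even case, the bound does not depend on the number of rows.

\begin{lemma}\label{lem:even}
Let $Z\subseteq\N\times[W]$ be finite and parity-regular in~$D$. If every $z_i$ is even, then $|Z|\le W^2/2$.
\end{lemma}

In the odd case, a suitable subset of the grid forces the occupied rows to omit a constant proportion of their points. Throughout, we write $\theta=23/24$.

\begin{lemma}\label{lem:odd}
Let $k$ and $N$ be positive integers with $N\le e^{k/8}$. There is a set $B\subseteq[N]\times[4k]$, with exactly $3k$ points in each of the $N$ rows, that has the following property. If $Z\subseteq B$ is parity-regular in $D$ and has exactly $R$ occupied rows, all of odd size, then
\[
 |Z|\le\theta\cdot3kR+3k.
\]
\end{lemma}

We postpone the proofs of Lemmas~\ref{lem:even} and~\ref{lem:odd} to Section~\ref{sec:grid}, and turn to the construction. Let $L$ be large, and set
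\[
 \Lambda=2^L,\qquad k_t=\Lambda^{L-t+1},\qquad b_t=3k_t\qquad(1\le t\le L).
\]
For $1\le t\le L-1$ we have $k_{t+1}\ge\Lambda$, and so
\[
 b_t=3\Lambda k_{t+1}\le3k_{t+1}^2\le e^{k_{t+1}/8}.
\]
Let $B_t$ be the set given by Lemma~\ref{lem:odd} with $N=b_t$ and $k=k_{t+1}$. It has $b_t$ rows, each with $b_{t+1}$ points. Define a bijection
\[
 \pi_t\colon[b_t]\times[b_{t+1}]\to B_t
\]
by letting $\pi_t(i,r)$ be the $r$th point of row $i$ of $B_t$, in increasing order of column.

We define $\bG=(G_0,G_1,G_2)$ on $V$ as follows. Let $x,y\in V$ be distinct, and write $\ell=\ell(x,y)$.
\begin{itemize}
\item We put $xy\in E(G_0)$ if $\ell$ is even.
\item For $a\in\{1,2\}$, let $t$ be the member of $\{\ell,\ell+1\}$ with $t\equiv a\pmod2$. We put $xy\in E(G_a)$ if $1\le t\le L-1$ and the points $\pi_t(x_t,x_{t+1})$ and $\pi_t(y_t,y_{t+1})$ are adjacent in~$D$.
\end{itemize}
The graphs $G_1$ and $G_2$ thus carry the copies of $D$ at alternate levels.

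\begin{lemma}\label{lem:step}
If $S$ is parity-regular in $G_0$, $G_1$ and $G_2$, then $\alpha_{t+1}\le\theta\alpha_t+1/\Lambda$ for all $1\le t\le L-1$.
\end{lemma}

\begin{proof}
Fix $t$ and $P\in V_{t-1}$. Use $\pi_t$ to identify the members of $V_{t+1}$ contained in $P$ with the points of~$B_t$. The rows of $B_t$ then correspond to the members of $V_t$ contained in~$P$. Let $Z\subseteq B_t$ correspond to the members of $S_{t+1}$ contained in $P$, and let $R_P$ be the number of members of $S_t$ contained in~$P$. Then $R_P$ is the number of rows with $z_i$ odd.

We first check that $G_0$ reduces at $P$ to $Q[B_t]$ or to its complement. If $y\notin P$, then $\ell(x,y)$ is the same for all $x\in P$, which gives~(a). If $x$ and $y$ belong to distinct points of $B_t$, then $\ell(x,y)$ equals $t$ when these points lie in the same row, and equals $t-1$ otherwise. This gives~(b).

Next, let $a\in\{1,2\}$ satisfy $a\equiv t\pmod2$. We check that $G_a$ reduces to $D[B_t]$ at~$P$. If $x$ and $y$ belong to distinct points of $B_t$, then $\ell(x,y)\in\{t-1,t\}$, so (b) holds by definition. Now suppose that $x\in P$ and $y\notin P$. Then $\ell(x,y)\le t-2$, and this value does not depend on~$x$. The index $t'$ used to decide whether $xy\in E(G_a)$ satisfies $t'\le t-1$ and $t'\equiv t\pmod2$, so $t'\le t-2$. The decision therefore involves only the first $t-1$ coordinates of $x$, which are fixed by~$P$. This gives~(a).

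By Lemmas~\ref{lem:reduce} and~\ref{lem:rows}, the set $Z$ is parity-regular in $D$, and the sizes of its occupied rows all have the same parity. If they are even, then Lemma~\ref{lem:even} with $W=4k_{t+1}$ gives $|Z|\le8k_{t+1}^2$. If they are odd, then exactly $R_P$ rows are occupied, and Lemma~\ref{lem:odd} gives $|Z|\le\theta b_{t+1}R_P+3k_{t+1}$. In both cases,
\[
 |Z|\le\theta b_{t+1}R_P+8k_{t+1}^2.
\]
Summing over $P\in V_{t-1}$, we obtain
\[
 |S_{t+1}|\le\theta b_{t+1}|S_t|+8k_{t+1}^2|V_{t-1}|.
\]
The lemma follows on dividing by $|V_{t+1}|=b_{t+1}|V_t|=9\Lambda k_{t+1}^2|V_{t-1}|$.
\end{proof}

As $\alpha_1\le1$, Lemma~\ref{lem:step} shows that
\begin{equation}\label{eq:rho}
 \rho(\bG)\le\theta^{L-1}+\frac{1}{(1-\theta)\Lambda}=\theta^{L-1}+24\cdot2^{-L}.
\end{equation}
On the other hand, for large $L$,
\[
 \log|V|=L\log3+\tfrac12L^2(L+1)\log2\le L^3.
\]
Given a large $n$, take $L=\lfloor(\log n)^{1/3}\rfloor$, so that $|V|\le n$. By Lemma~\ref{lem:pad} and~\eqref{eq:rho}, there is a family of three graphs on $n$ vertices with
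\[
 \rho\le2\theta^{L-1}+48\cdot2^{-L}\le\exp\big(-\tfrac1{25}(\log n)^{1/3}\big),
\]
where we used $\log(1/\theta)>1/24$. This proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:orders}]
The first statement is immediate from Theorem~\ref{thm:main}. For the second, let $<$ be the lexicographic order on~$V$. Let $<_0$ be the lexicographic order obtained after reversing the order of the symbols in each odd-numbered coordinate. The inversion graph of $<$ and $<_0$ is~$G_0$.

For $a\in\{1,2\}$, recode $x\in V$ as follows. For each $1\le t\le L-1$ with $t\equiv a\pmod2$, replace the pair $(x_t,x_{t+1})$ by $(j,i)$, where $(i,j)=\pi_t(x_t,x_{t+1})$. Let $<_a$ be the lexicographic order on the recoded sequences. If $x$ and $y$ first differ in one of the replaced pairs, then $<$ compares the two points of $B_t$ by row and then by column, while $<_a$ compares them by column and then by row. These comparisons disagree exactly when the points are adjacent in~$D$. If $x$ and $y$ first differ in any other coordinate, the two orders agree. Hence the inversion graph of $<$ and $<_a$ is~$G_a$.

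This description is preserved in Lemma~\ref{lem:pad}, provided that we list the copies consecutively, and in the same sequence, in all four orders. Finally, suppose that a colouring of $S$ alternates in both $<$ and~$<_a$. Then the sum of the two positions of $x$ within $S$ has the same parity for all $x\in S$, so $S$ is parity-regular in~$G_a$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:proof2}

We follow the same plan, but now the loss within each row is supplied by a family that has already been constructed. Five further graphs are enough to make this loss accumulate over any number of levels.

\begin{lemma}\label{lem:amplify}
Let $\bH$ be a family of $m$ graphs on $[h]$ with $\rho(\bH)\le\beta<1$, and let $L\ge3$. Then there is a family $\bG$ of $m+5$ graphs on $h^L$ vertices with
\[
 \rho(\bG)\le\beta^{L-2}+\frac1{(1-\beta)h}.
\]
\end{lemma}

\begin{proof}
Take $b_1=\dots=b_L=h$. Define a bijection $\pi\colon[h]^3\to[h^2]\times[h]$ by $\pi(u,v,w)=((u-1)h+v,\,w)$. The family $\bG$ consists of the following graphs on $V=[h]^L$, where $x\ne y$ and $\ell=\ell(x,y)$.
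\begin{itemize}
\item For each $H\in\bH$, we put $xy\in E(H^*)$ if $x_{\ell+1}y_{\ell+1}\in E(H)$.
\item For $a\in\{0,1\}$, we put $xy\in E(Q_a)$ if $\lfloor(\ell-a)/2\rfloor$ is even.
\item For $a\in\{0,1,2\}$, let $t$ be the member of $\{\ell,\ell+1,\ell+2\}$ with $t\equiv a\pmod3$. We put $xy\in E(D_a)$ if $2\le t\le L-1$ and the points $\pi(x_{t-1},x_t,x_{t+1})$ and $\pi(y_{t-1},y_t,y_{t+1})$ are adjacent in~$D$.
\end{itemize}

Let $S$ be parity-regular in all of these graphs. Fix $2\le t\le L-1$ and $P\in V_{t-2}$, and use $\pi$ to identify the members of $V_{t+1}$ contained in $P$ with the points of $B=[h^2]\times[h]$. The rows of $B$ correspond to the members of $V_t$ contained in~$P$. Define $Z\subseteq B$ and $R_P$ as in the proof of Lemma~\ref{lem:step}.

Each $H^*$ reduces to $H$ at every member of~$V_t$. By Lemma~\ref{lem:reduce}, every row of $Z$ is therefore parity-regular in all members of $\bH$, and so
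\begin{equation}\label{eq:rowbound}
 z_i\le\beta h\qquad\text{for all }i.
\end{equation}

Suppose that $x$ and $y$ belong to distinct points of~$B$. Then $\ell(x,y)=t$ if these points lie in the same row, and $\ell(x,y)\in\{t-2,t-1\}$ otherwise. If $a\equiv t\pmod2$, then $\lfloor(\ell-a)/2\rfloor$ equals $(t-a)/2$ in the first case and $(t-a)/2-1$ in the second. Since adjacency in $Q_a$ depends only on $\ell$, this graph reduces at $P$ to $Q[B]$ or to its complement.

If $a\equiv t\pmod3$, then $D_a$ reduces to $D[B]$ at~$P$. Indeed, (b) holds by definition. For (a), note that $\ell(x,y)\le t-3$ whenever $x\in P$ and $y\notin P$. The index $t'$ used for this pair is at most $t-1$ and is congruent to $t$ modulo $3$, so $t'\le t-3$. Hence only the first $t-2$ coordinates of $x$ are involved.

It follows from Lemmas~\ref{lem:reduce} and~\ref{lem:rows} that $Z$ is parity-regular in $D$, and that the sizes of its occupied rows all have the same parity. If they are even, then $|Z|\le h^2/2$ by Lemma~\ref{lem:even}. If they are odd, then $|Z|\le\beta hR_P$ by~\eqref{eq:rowbound}. Summing over the $h^{t-2}$ choices of $P$ gives $|S_{t+1}|\le\beta h|S_t|+h^t$, that is,
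\[
 \alpha_{t+1}\le\beta\alpha_t+1/h.
\]
We now iterate this inequality, starting from $\alpha_2\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We use induction on~$j$. For $j=0$, take $\lfloor n/3\rfloor$ disjoint paths with three vertices each, together with at most two isolated vertices. A parity-regular set omits a vertex from each path, so $\rho\le3/4$ for large $n$, and we may take $c_0=\log(4/3)$.

Suppose that the theorem holds for $j$, and put $\gamma=j/(j+1)$ and $\gamma'=(j+1)/(j+2)$. Note that $1-\gamma'+\gamma\gamma'=\gamma'$. Given a large $n$, let
\[
 h=\big\lfloor\exp\big((\log n)^{\gamma'}\big)\big\rfloor,\qquad L=\big\lfloor(\log n)^{1-\gamma'}\big\rfloor,
\]
so that $h^L\le n$. By induction, we can apply Lemma~\ref{lem:amplify} to a family of $5j+1$ graphs on $[h]$, with
\[
 \beta=\exp\big(-c_j(\log h)^\gamma\big)\le e^{-c_j}.
\]
Together with Lemma~\ref{lem:pad}, this gives a family of $5j+6$ graphs on $n$ vertices with
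\[
 \rho\le2\exp\big(-c_j(L-2)(\log h)^\gamma\big)+\frac{2}{(1-e^{-c_j})h}.
\]
Both $(L-2)(\log h)^\gamma$ and $\log h$ are $(1+o(1))(\log n)^{\gamma'}$. The theorem therefore holds for $j+1$ with $c_{j+1}=\frac12\min(c_j,1)$.
\end{proof}

\section{Proofs of the grid lemmas}\label{sec:grid}

It remains to prove Lemmas~\ref{lem:even} and~\ref{lem:odd}. Both come from reading $Z$ one row at a time, while keeping one bit for each column.

Let $Z\subseteq\N\times[W]$ be finite. For $i\in\N$ and $j\in[W]$, define
\begin{align*}
 R(i)&=|\{(i',j')\in Z:i'<i\}|, & r(i,j)&=|\{j'<j:(i,j')\in Z\}|,\\
 C(j)&=|\{(i',j')\in Z:j'<j\}|, & s(i,j)&=|\{i'<i:(i',j)\in Z\}|,
\end{align*}
and let $M(i,j)$ be the number of points $(i',j')\in Z$ with $i'<i$ and $j'<j$. A point $(i,j)\in Z$ has $R(i)-s(i,j)-M(i,j)$ neighbours in $D[Z]$ in earlier rows, and $C(j)-r(i,j)-M(i,j)$ neighbours in later rows. Hence
\begin{equation}\label{eq:degree}
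 d_{D[Z]}(i,j)=R(i)+C(j)-r(i,j)-s(i,j)-2M(i,j).
\end{equation}

Now suppose that all degrees in $D[Z]$ are congruent to $c$ modulo~$2$. For every $i\in\N$ and $j\in[W]$, define $\psi_i(j)\in\{0,1\}$ by
\[
 \psi_i(j)\equiv c+C(j)+s(i,j)\pmod2.
\]
From the definition of $s(i,j)$, we see that
\begin{equation}\label{eq:flip}
 \psi_{i+1}(j)\ne\psi_i(j)\quad\text{if and only if}\quad(i,j)\in Z.
\end{equation}
From~\eqref{eq:degree}, we see that
\begin{equation}\label{eq:state}
 \psi_i(j)\equiv R(i)+r(i,j)\pmod2\qquad\text{for all }(i,j)\in Z.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:even}]
Think of $\psi_i$ as a placement of tokens, with one token on each column $j$ such that $\psi_i(j)=1$. Let the points of $Z$ in row $i$ lie in columns $j_1<\dots<j_{2p}$. Since all rows have even size, $R(i)$ is even. Thus~\eqref{eq:state} says that there are tokens on $j_2,j_4,\dots,j_{2p}$ and none on $j_1,j_3,\dots,j_{2p-1}$. By~\eqref{eq:flip}, we obtain $\psi_{i+1}$ from $\psi_i$ by moving the token on $j_{2l}$ to $j_{2l-1}$, for each $l\in[p]$.

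The number $w$ of tokens therefore never changes, while the sum of their positions falls by at least $p=z_i/2$ at step~$i$. The largest and smallest possible values of this sum differ by $w(W-w)\le W^2/4$. Hence $|Z|=\sum_iz_i\le W^2/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:odd}]
By Hoeffding's inequality, at most $e^{-k/8}2^k$ words in $\{0,1\}^k$ lie at Hamming distance less than $k/4$ from any given word. Since $N\le e^{k/8}$, the greedy argument of Gilbert and Varshamov gives words $\sigma_1,\dots,\sigma_N\in\{0,1\}^k$ with pairwise distances at least $k/4$.

Divide the $4k$ columns into $k$ blocks of four consecutive columns. In the $l$th block, let row $i$ of $B$ contain the columns
\[
 \begin{cases}
 4l-3,\ 4l-2,\ 4l-1&\text{if }\sigma_i(l)=0,\\
 4l-3,\ 4l-1,\ 4l&\text{if }\sigma_i(l)=1.
 \end{cases}
\]
Each row of $B$ then has $3k$ points.

Let $Z\subseteq B$ be as in the statement, and let $i<i'$ be occupied rows with no occupied row between them. As $z_i$ is odd, $R(i')\equiv R(i)+1\pmod2$. If both $(i,j)$ and $(i',j)$ lie in $Z$, then~\eqref{eq:flip} gives $\psi_{i'}(j)\ne\psi_i(j)$. It follows from~\eqref{eq:state} that, for every such column $j$,
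\begin{equation}\label{eq:match}
 r(i,j)\equiv r(i',j)\pmod2.
\end{equation}

Suppose that $\sigma_i(l)\ne\sigma_{i'}(l)$, and that $Z$ contains all six points of $B$ that lie in these two rows and in the $l$th block. Then $r(\,\cdot\,,4l-1)-r(\,\cdot\,,4l-3)$ equals $2$ in one of the rows and $1$ in the other. This contradicts~\eqref{eq:match} for the columns $4l-3$ and $4l-1$. So $Z$ omits at least one of the six points for each such $l$, and therefore
\[
 z_i+z_{i'}\le6k-k/4=\theta\cdot6k.
\]
To finish, group the $R$ occupied rows into consecutive pairs. At most one row is left over, and it contains at most $3k$ points.
\end{proof}

\section{When $q>2$}\label{sec:final}

Equation~\eqref{eq:degree} holds over the integers, so the graph $D$ gives an obstruction for every modulus.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We use the notation of Section~\ref{sec:grid} with $Z=S$. Let $j$ be the first column that meets~$S$. For each $(i,j)\in S$ we have $C(j)=r(i,j)=M(i,j)=0$. Moreover, $R(i)\equiv0\pmod q$, since every row has size divisible by~$q$. Thus~\eqref{eq:degree} gives
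\[
 d_{G[S]}(i,j)\equiv-s(i,j)\pmod q.
\]
Column $j$ contains at least $q\ge2$ points of $S$, and the first two of them have degrees congruent to $0$ and $-1$.
\end{proof}

Two obstacles prevent us from turning Theorem~\ref{thm:linear} into a counterexample to Problem~\ref{prob:cyclic}. The first is that Lemma~\ref{lem:reduce} is special to the modulus~$2$. For larger $q$, the term $2e(G[S\cap u])$ need not vanish, so the edges inside $u$ can make up for a wrong degree at a higher level.

The second is that we need the graphs $Q$ and $D$ to impose separate conditions. It is tempting to combine them in $\Z_4$ by giving the edges of $Q$ weight $1$ and the edges of $D$ weight~$2$. A point in row $i$ then has weighted degree $z_i-1+2d_{D[Z]}(i,j)$. Rows with $z_i\equiv0$ and rows with $z_i\equiv2\pmod4$ now require opposite parities in $D[Z]$. They move the tokens in opposite directions, and the proof of Lemma~\ref{lem:even} breaks down.

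For the modulus $2$, Gallai's theorem and Theorem~\ref{thm:main} leave just one number of graphs undecided.

\begin{problem}
Is there a constant $c>0$ such that, for any two graphs on a common set of $n$ vertices, some set of at least $cn$ vertices induces an even subgraph in both?
\end{problem}

In view of Theorem~\ref{thm:main2}, it would also be interesting to know whether some fixed number of graphs can force all common even sets to have size at most $n^{1-c}$, for a constant $c>0$.

\end{document}
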